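# Stable inversion of the persistent homology transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that shapes with close directional barcodes are close, in every dimension and with explicit rates. The persistent homology transform has a Hölder inverse on compact sets with a common lower bound on their reach. On $C^k$-bounded manifolds the exponent is $1-O(1/k)$. For plane curves the optimal exponent is $k/(k+1)$, up to a logarithm. On meshes of bounded size and non-degeneracy the inverse is Lipschitz. We also extend the uniqueness and stability theorems of Frosini and Landi from curves to immersed manifolds of any dimension.

## 1. Introduction

### Previous results

Frosini and Landi [FL] asked whether persistent homology determines a map up to reparametrization, and whether it does so stably. They answered both questions for generic plane curves, using the two-parameter persistence of a curve and its coordinate reflections. Their stability theorem uses compactness and gives no rate. They left surfaces open.

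Uniqueness is now well understood for the persistent homology transform (PHT), which records the barcodes of all height functions, and for the Euler characteristic transform (ECT). Turner, Mukherjee and Boyer [TMB] proved injectivity for complexes in $\mathbb R^2$ and $\mathbb R^3$. Ghrist–Levanger–Mai [GLM] and Curry–Mukherjee–Turner [CMT] proved it for all compact definable sets, using Schapira's inversion formula. Fu's uniqueness theorem for normal cycles [Fu] is an earlier exact result of the same kind. See [OS] for a survey.

The known stability theorems go from shapes to transforms [CEH, ACM, MB, G]. Inverse estimates are known for finite point sets [BHS], for convex bodies (where the transform is the support function), and for other invariants such as distributed persistence [SWB]. To my knowledge, none was known for the PHT or ECT of general curves, manifolds or meshes.

### Definitions

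Homology has coefficients in a fixed field. For maps $f:M\to\mathbb R^n$ and $g:M'\to\mathbb R^n$, put $\chi_f(v,t)=\chi\{v\cdot f\le t\}$ and

$$d_{\rm PHT}=\sup_{|v|=1}d_B(v\cdot f,\,v\cdot g),\qquad d_{\rm ECT}=\operatorname*{ess\,sup}_{|v|=1}\int|\chi_f-\chi_g|(v,t)\,dt,\qquad d_*=\min(d_{\rm PHT},d_{\rm ECT}).$$

Here $d_B$ is the bottleneck distance between sublevel barcodes, maximized over degrees. Subsets are identified with their inclusions, and $d_H$ is Hausdorff distance. For the Frosini–Landi data put

$$d_\Sigma=\max_{s\in\{\pm1\}^n}\ \sup_{p\in\mathbb R^n}d_B\big(\max_i s_i(f_i-p_i),\ \max_i s_i(g_i-p_i)\big).$$

This uses only diagonal slices. It is therefore at most the multiparameter matching distance, maximized over reflections and degrees. The natural pseudo-distance is $d_{\rm NP}=\inf_h\|f-g\circ h\|_\infty$, the infimum being over diffeomorphisms $h:M\to M'$. By [CEH], $d_{\rm PHT}$ and $d_\Sigma$ are at most $d_{\rm NP}$.

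Fix $1\le d<n$ and $k\ge2$. Let $\mathcal I_k(A)$ consist of the smooth immersions of closed $d$-manifolds, of any topology, into the unit ball of $\mathbb R^n$, with volume at most $A$ and $|\nabla^j\mathrm{II}|\le A$ for $j\le k-2$. Let $\mathcal G_k(A)$ be the subclass satisfying

$$\min(1,\operatorname{dist}_M(x,y))\le A\big(|f(x)-f(y)|+\|P_x-P_y\|\big),\tag{1}$$

where $P_x$ is the projection onto the tangent plane $T_x$. Condition (1) allows self-intersections but excludes self-tangencies, that is, distinct points with the same image and tangent plane. After scaling, every smooth immersion of a closed manifold without self-tangencies lies in some $\mathcal G_k(A)$.

### New results

Put $\alpha_d=6^{-d}/(2d+1)$.

**Theorem A (positive reach).** Let $X,Y$ be nonempty compact subsets of the unit ball of $\mathbb R^n$, $n\ge2$, with reach at least $\tau$. Then
$$d_H(X,Y)\le C(n,\tau)\,d_{\rm PHT}(X,Y)^{\alpha_{n-1}}.$$
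Conversely, $d_{\rm PHT}\le d_H$ whenever $d_H<\tau$.

Barcodes are $1$-Lipschitz in $v$. So $O(\varepsilon^{1-n})$ barcodes, each known to accuracy $\varepsilon$, determine such a set to accuracy $C\varepsilon^{\alpha_{n-1}}$.

**Theorem B (immersions).** Let $f,g\in\mathcal I_k(A)$ and $\delta=d_H(f(M),g(M'))$. With $C=C(n,k,A)$:

- (a) $\delta\le C\,d_*^{\,\alpha_d}$;
- (b) $\delta\le C\,d_*^{\,1-nd/k}$ if $k>nd$;
- (c) $\delta\le C\,d_\Sigma^{\,1-d/k}$ if $k>d$.

If $f,g\in\mathcal G_k(A)$, the same bounds hold for $\min(1,d_{\rm NP})$. If moreover the right side vanishes, then $f=g\circ h$ for a diffeomorphism $h$.

Part (c) answers both questions of [FL] for smooth immersions in all dimensions, using homology in all degrees.

**Theorem C (the sharp exponent for curves).** Let $k\ge2$.

- (a) If $f,g\in\mathcal G_k(A)$ are plane curves and $d_{\rm PHT}<\varepsilon\le\frac12$, then
$$\min(1,d_{\rm NP})\le C\big(\varepsilon\log(1/\varepsilon)\big)^{k/(k+1)}.$$
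- (b) For all $1\le d<n$ there are $A$ and a sequence of pairs of embeddings in $\mathcal G_k(A)$ with $0<d_H\to0$ and $d_{\rm PHT}\le C\,d_H^{1+1/k}$.

Thus the inverse of the PHT fails to be Lipschitz at every finite smoothness, and a loss of order $1/k$ in Theorem B(b) is necessary. For plane curves of bounded curvature, the setting of [FL], the exponent is $2/3$. I do not determine the optimal exponents in higher dimensions.

**Theorem D (meshes).** Let $X,Y$ be nonempty geometric simplicial complexes in the unit ball of $\mathbb R^n$, with $N$ simplices in total. Suppose their barycentric coordinate functions are $\Lambda$-Lipschitz for the ambient distance, with $\Lambda\ge1$. Then
$$d_H(X,Y)\le16(n+1)\,\Lambda N^{n+1}\,d_*(X,Y).$$
The dependence on $\Lambda$ cannot be removed: in $\mathbb R^3$ there are pairs with $N$ fixed, $d_{\rm PHT}\to0$, $d_{\rm ECT}\to0$ and $d_H\to1$.

The obstacle in all these results is that Schapira's formula integrates against Euler characteristic, which is not continuous under small perturbations. Our main tool, Lemma 4, is a stable substitute in the plane. Iterating it passes from half-spaces to flats of higher and higher codimension.

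## 2. Preliminaries

Constants $c,C>0$ depend only on the fixed parameters. We use the stability and isometry theorems for barcodes [CEH, CSGO] freely.

**Lemma 1.** If $f,g$ are smooth immersions and $d_*<\varepsilon$, then:

> **(Q)** For almost every $v$, we have $\chi_f(v,t)=\chi_g(v,t)$ whenever neither $v\cdot f$ nor $v\cdot g$ has a critical value in $[t-\varepsilon,t+\varepsilon]$.

*Proof.* For almost every $v$ both functions are Morse, and $\chi_f-\chi_g$ is a constant integer on the interval. If $d_{\rm ECT}<\varepsilon$, this integer is zero. If $d_{\rm PHT}<\varepsilon$, each bar containing $t$ contains the whole interval, so it is matched to a bar containing $t$. ∎

Taking $t$ large shows that (Q) implies $\chi(M)=\chi(M')$.

**Lemma 2.** Let $f\in\mathcal I_2(A)$ and $0\le j\le d$. For a frame $e\in O(n)$ and $c\in\mathbb R^j$, let $N_j(e,c)$ be the number of critical points of $e_{j+1}\cdot f$ on the slice $\{e_i\cdot f=c_i,\ i\le j\}$. Then $\iint N_j\,dc\,de\le C$.

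*Proof.* Give the unit normal bundle $\mathcal N=\{(x,w)\}$ the metric induced by $(f(x),w)$. It has dimension $n-1$ and volume at most $C$. Put $\mathcal N_e=\{w\in\operatorname{span}(e_1,\dots,e_{j+1})\}$. A ball of radius $\rho$ in $\mathcal N$ meets $\mathcal N_e$ with probability at most $C\rho^{n-1-j}$. Covering by small balls gives $\int\mathcal H^j(\mathcal N_e)\,de\le C$.

By Lagrange multipliers, each critical point on a regular slice lifts to $\mathcal N_e$. The map $(e_i\cdot f)_{i\le j}$ is $1$-Lipschitz there, so $\int N_j\,dc\le\mathcal H^j(\mathcal N_e)$. ∎

Combining persistence with such integral-geometric counts goes back to [CE].

**Patches and sheets.** We recall some standard consequences of the curvature bound. There is $r_0>0$ such that, around each $x$, an immersion in $\mathcal I_k(A)$ parametrizes a graph
$$u\mapsto f(x)+u+\psi(u),\qquad u\in T_x,\quad |u|\le r_0,$$
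with $\psi(0)=0$, $D\psi(0)=0$ and $\|\psi\|_{C^k}\le C$. We call this the *patch* at $x$. At most $C$ patches of any fixed smaller radius cover $M$.

A *sheet* is a component of the preimage of a ball of radius $R\le r_0/10$. For $r_0$ small, the squared distance to the centre is convex in the patch at any point of a sheet. That patch therefore contains the sheet and meets no other. By the volume bound there are at most $C$ sheets. Each lies within $CR^2$ of any of its affine tangent planes.

**Lemma 3.** There is $\delta_0>0$ with the following property. If $f,g\in\mathcal G_2(A)$ and $d_H(f(M),g(M'))\le\delta\le\delta_0$, there is a diffeomorphism $h$ with $|f-g\circ h|\le C\delta$ and $f(x)-g(h(x))\perp T_{h(x)}$.

*Proof.* Fix a small $\theta>0$, and first suppose $\delta>0$. We claim that each $x\in M$ has a partner $y\in M'$ with $|f(x)-g(y)|\le C_\theta\delta$ and $\|P_x-P_y\|\le\theta$.

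Take $R=K\delta$, with $K$ large and then $\delta_0$ small. The disc of radius $R$ in $f(x)+T_x$ lies within $3\delta$ of the union of at most $C$ affine tangent planes of $g$, one for each sheet over $B(f(x),2R)$. If $\|P_x-P_y\|>\theta$, the plane at $y$ accounts only for a slab of width $6\delta/\theta$ in this disc. For $K$ large such slabs cannot cover the disc. This proves the claim.

Let $Z$ be the set of pairs $(x,y)$ with
$$|f(x)-g(y)|<\theta,\qquad\|P_x-P_y\|<2\theta,\qquad f(x)-g(y)\perp T_y.$$
Minimizing the distance to $f(x)$ on the patch at a partner gives a pair $(x,y)\in Z$ with $|f(x)-g(y)|\le C_\theta\delta$.

If $(x,y),(x,y')\in Z$, then (1) gives $\operatorname{dist}(y,y')\le6A\theta$. Strict convexity of $|g-f(x)|^2$ on the patch forces $y=y'$. So $Z$ is the graph of a map $h$.

If $(x,y),(x',y)\in Z$, then $\operatorname{dist}(x,x')\le6A\theta$. A nonzero chord $f(x')-f(x)$ would be both normal and nearly parallel to $T_y$. So $h$ is injective.

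Differentiating the orthogonality condition gives $(I-S)\,dh=P_y\,df$ with $\|S\|\le A\theta$. By the implicit function theorem, $h$ is a local diffeomorphism. The claim with $f,g$ exchanged shows that $h$ meets every component of $M'$, so it is onto.

Finally, $Z$ does not depend on $\delta$, which settles the case $\delta=0$. ∎

Lemma 3 reduces Theorem B to its Hausdorff estimates.

## 3. A stable inversion lemma in the plane

Write $\nu_\theta=(\cos\theta,\sin\theta)$ and $\nu'_\theta=(-\sin\theta,\cos\theta)$. Let $\Gamma$ be a closed oriented $1$-manifold, possibly disconnected. Let $(z,\theta):\Gamma\to\overline B(0,1)\times S^1$ be smooth and *Legendrian*, meaning $\dot z\cdot\nu_\theta=0$. Its length is $L=\int(|\dot z|+|\dot\theta|)$. For almost every $(p,\alpha)\in\mathbb R^2\times S^1$, define the following sums over points of $\Gamma$:

$$U(p,\alpha)=\sum_{\theta=\alpha,\ (z-p)\cdot\nu_\alpha\le0}\operatorname{sgn}\dot\theta,\qquad W(p,\alpha)=\sum_{\substack{z\in p-\mathbb R_+\nu'_\alpha\\ \alpha<\theta<\alpha+\pi}}\operatorname{sgn}(\dot z\cdot\nu_\alpha).$$

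In the application, $U$ measures Euler characteristics over half-planes and $W$ measures them over rays.

**Lemma 4.** Let $D\subset B(0,2)$ be measurable, and let $\eta$ be the measure of $\{U\ne0\}$ in $D\times S^1$. For $0<\lambda\le1$, the measure of $\{W\neq0\}$ in $D\times S^1$ is at most $C(\lambda L+\lambda^{-5}\eta)$, with $C$ absolute.

*Proof.* Put $r=\lambda^3$ and $s=\lambda^5$. Along an arc of length $\ell$ starting at $z_0$, the Legendrian condition gives
$$|(z-z_0)\cdot\nu_\theta|\le\ell^2.\tag{2}$$

*Step 1: discard short components.* Consider a component of length $\ell<r$, with base point $z_0$. On it $\theta$ has degree zero. By (2), it contributes to $U(p,\alpha)$ only if $\alpha$ is in the range of $\theta$ and $|(p-z_0)\cdot\nu_\alpha|\le\ell^2$. This set has measure at most $C\ell^3$.

If neither $\alpha$ nor $\alpha+\pi$ is in the range of $\theta$, its contribution to $W$ is zero or, up to sign, the winding number of $z$ about $p$. This vanishes unless $|p-z_0|\le\ell$. The remaining $\alpha$ have measure at most $2\ell$, and for them a contribution requires $|(p-z_0)\cdot\nu_\alpha|\le\ell$. So the component affects $W$ on measure at most $C\ell^2$.

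Deleting all such components changes $W$ on measure at most $CLr$ and replaces $\eta$ by $\eta'\le\eta+CLr^2$. Cut the remaining components into at most $2L/r$ arcs $I$ of length at most $r$, with initial points $(z_I,\theta_I)$.

*Step 2: an identity.* A *tangency from $p$* is a point of $\Gamma$ where $z-p=\sigma\nu'_\theta$ for some $\sigma\in\mathbb R$. Its *side* is the sign of $\sigma$. The map $\Gamma\times\mathbb R\to\mathbb R^2$ given by $z-\sigma\nu'_\theta$ has Jacobian $|\sigma\dot\theta|$. So almost every $p$ has finitely many tangencies, all with $\sigma\dot\theta\ne0$.

Let $J_\pm(\alpha,\beta)$ be the sum of $\operatorname{sgn}\dot\theta$ over the tangencies on side $\pm$ with $\alpha<\theta<\beta$. Put $Q=(z-p)\cdot\nu_\theta$, so that $\dot Q=\sigma\dot\theta$ at a tangency. A closed curve enters a region as often as it leaves it. For the region $\{\alpha<\theta<\beta,\ Q<0\}$ this gives
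$$U(p,\beta)-U(p,\alpha)=J_-(\alpha,\beta)-J_+(\alpha,\beta).\tag{3}$$

Now use the region $\{\alpha<\theta<\alpha+\pi,\ Q<0,\ (z-p)\cdot\nu_\alpha>0\}$. For generic $(p,\alpha)$ the curve crosses only three faces. The face $(z-p)\cdot\nu_\alpha=0$ contributes $W$, the face $Q=0$ contributes $J_-$, and the face $\theta=\alpha+\pi$ contributes $-U(p,\alpha+\pi)$. Hence
$$W(p,\alpha)=U(p,\alpha+\pi)-J_-(\alpha,\alpha+\pi).\tag{4}$$

Call $p$ *good* if

1. $\{\alpha:U(p,\alpha)\ne0\}$ has measure less than $s$, and
2. no two tangencies on opposite sides have angles within $s$ of each other.

Let $p$ be good. Then $U(p,\cdot)$ vanishes on every gap between consecutive tangencies of opposite sides. Suppose also that $U(p,\alpha)=U(p,\alpha+\pi)=0$. We can then cut $(\alpha,\alpha+\pi)$ at zeros of $U$ into intervals, each containing tangencies of one side only. By (3), $J_-$ vanishes on each interval. By (4), $W(p,\alpha)=0$.

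The pairs with $U(p,\alpha)\ne0$ or $U(p,\alpha+\pi)\ne0$ have measure at most $2\eta'$. It remains to bound the area of the points that are not good.

*Step 3: most points are good.* Condition 1 fails on area at most $\eta'/s\le\lambda^{-5}\eta+CL\lambda$.

By the Jacobian formula, the points having a tangency with $|\sigma|\le3r$ have area at most $9r^2L$. Discard them. Suppose condition 2 fails at a remaining point $p$, with tangencies on arcs $I$ and $J$, the first at angle $\theta$. By (2), both $z_I$ and $z_J$ lie within $r^2+3s\le4s$ of the line $p+\mathbb R\nu'_\theta$. Their projections to this line lie on opposite sides of $p$. Thus $p$ is within $4s$ of the segment $[z_I,z_J]$, and each pair $(I,J)$ accounts for area at most $Cs$.

Put $a_I=(\theta_I,z_I\cdot\nu_{\theta_I})\in S^1\times\mathbb R$. A tangency from $p$ on $I$ implies
$$|(p-z_I)\cdot\nu_{\theta_I}|\le4r.\tag{5}$$
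So the pairs above satisfy $|a_I-a_J|\le20r$. Call $I$ *heavy* if more than $1/\lambda$ arcs $J$ satisfy this inequality. Pairs with $I$ not heavy account for area at most $C(L/r)\lambda^{-1}s=CL\lambda$.

Choose a maximal family of heavy arcs whose points $a_I$ are more than $40r$ apart. It has at most $2\lambda L/r$ members. By (5) and maximality, every $p$ with a tangency on a heavy arc is within $Cr$ of the line $z_I+\mathbb R\nu'_{\theta_I}$ for some member $I$. These strips have total area at most $CL\lambda$ in $D$. ∎

## 4. Inversion under a curvature bound

### Proof of Theorem B(a)

We show that (Q) alone implies $\delta\le C\varepsilon^{\alpha_d}$. Choose $e\in O(n)$ and $p\in B(0,2)$ uniformly and independently. For $0\le j\le d$ put
$$E^f_j=\chi\{x:\ e_i\cdot(f(x)-p)=0\ (i\le j),\ \ e_{j+1}\cdot(f(x)-p)\le0\},\qquad\eta_j=\Pr[E_j^f\ne E^g_j].$$
By (Q) and Lemma 2, $\eta_0\le C\varepsilon$.

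*Claim 1: $\eta_{j+1}\le C\eta_j^{1/6}$ for $j<d$.*

Fix $e$ and all coordinates of $p$ except those along $e_{j+1}$ and $e_{j+2}$. These two range over a disc $D$. Let $S$ be the slice defined by the first $j$ equations, and let $z=(e_{j+1}\cdot f,\ e_{j+2}\cdot f):S\to\mathbb R^2$. Put
$$\Gamma_f=\{(x,\theta)\in S\times S^1:\ d_x(z\cdot\nu_\theta)=0\}.$$
For almost all choices, $S$ is a manifold and $\Gamma_f$ is a transversally defined closed $1$-manifold. This follows from parametric transversality, since at a zero we can tilt the height direction towards any tangent direction of $S$. The map $(z,\theta)$ is Legendrian on $\Gamma_f$.

In coordinates on $S$, let $H$ be the Hessian of $z\cdot\nu_\theta$ and let $b$ be the gradient of $z\cdot\nu'_\theta$. Orient $\Gamma_f$ by the tangent vector on which each covector $(\ell_x,\ell_\theta)$ takes the value
$$\det\begin{pmatrix}H&b\\ \ell_x&\ell_\theta\end{pmatrix}.$$
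A coordinate change multiplies this by a square, so the orientation is well defined. We get $\dot\theta=\det H$ and, where $b\ne0$,
$$\dot z\cdot\nu'_\theta=-|b|^2\det(H|_{b^\perp}),\qquad\dot z\cdot\nu_\alpha=\sin(\theta-\alpha)\,|b|^2\det(H|_{b^\perp}).$$

The critical points of $z\cdot\nu'_\alpha$ on a regular level of $z\cdot\nu_\alpha$ correspond to the points of $\Gamma_f$ on that level with $\alpha<\theta<\alpha+\pi$. Their Hessians are positive multiples of $H|_{b^\perp}$. By Morse theory, $U$ and $W$ therefore equal $E_j^f$ and $E^f_{j+1}$ for the frame in which $(e_{j+1},e_{j+2})$ is rotated by $\alpha$.

Apply Lemma 4 to $\Gamma_f\sqcup(-\Gamma_g)$ and integrate over the choices we fixed. The length is at most the sum of the total variations of $\theta,z_1,z_2$. A total variation is the integral of the number of preimages. The preimages for $\theta$ are counted by $N_j$, and those for $z_1$ or $z_2$ by $2N_{j+1}$, in suitably rotated frames. By Lemma 2 the mean length is at most $C$. Thus $\eta_{j+1}\le C(\lambda+\lambda^{-5}\eta_j)$ for all $\lambda\in(0,1]$, which proves the claim.

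*Claim 2: $\eta_d\ge c\delta^{2d+1}$.*

By symmetry assume $\operatorname{dist}(f(x_0),g(M'))=\delta$. Consider the flat $F=\{y:e_i\cdot(y-p)=0,\ i\le d\}$. With probability at least $c\delta^d$ it meets the patch of radius $c\delta$ at $x_0$, in a point $q$ at distance at least $\delta/2$ from $g(M')$. By Lemma 2 and Markov's inequality, on at least half of this event $F\cap g(M')$ has at most $m=C\delta^{-d}$ points.

Given $F$, with probability at least $\frac12$ all these points $y$ satisfy $|e_{d+1}\cdot(q-y)|\ge c\delta/m$. The quantities $E^f_d$ and $E_d^g$ count the points of the slices below level $t=e_{d+1}\cdot p$. The first jumps at $t=e_{d+1}\cdot q$, while the second is constant within $c\delta/m$ of that value. By monotonicity they differ on an interval of length $c\delta/m$, on which $t$ has conditional density at least $c$. This proves the claim.

Together, the claims give $\delta^{2d+1}\le C\varepsilon^{6^{-d}}$. ∎

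### Proof of Theorem A

Let $\rho_X$ be the distance to $X$, let $\pi_X$ be the nearest-point projection, and put $X^r=\{\rho_X\le r\}$. By [Fe], $\rho_X$ is $C^{1,1}$ on $\{0<\rho_X<\tau\}$, with uniform bounds on smaller shells. It grows at unit speed along normal segments until it reaches $\tau$.

For the inverse estimate we may assume $\tau\le1$. Put $r=\tau/2$. The maps $x\mapsto x-rv$ and $\pi_X$ are inverse homotopy equivalences between $X\cap\{v\cdot x\le t\}$ and $X^r\cap\{v\cdot x\le t-r\}$, naturally in $t$. The homotopies are $\pi_X(x-\sigma v)$ for $0\le\sigma\le r$, and the segment from $y$ to $\pi_X(y)-rv$. Hence $d_{\rm PHT}(X^r,Y^r)=d_{\rm PHT}(X,Y)$.

Fix $\varepsilon>d_{\rm PHT}(X,Y)$, which we may assume small. Mollify $\rho_X$ at a scale tending to zero, and let $\Omega_X$ be its sublevel set at $r$. In each ball of radius $c\tau$ centred on it, $\partial\Omega_X$ is a single smooth graph with curvature at most $C/\tau$. After a fixed scaling it therefore lies in $\mathcal G_2(A)$, with $A=A(n,\tau)$. It crosses each normal segment once, so $\Omega_X$ is the image of $X^r$ under a homeomorphism that moves points by $o(1)$. Do the same for $Y$. Eventually $d_{\rm PHT}(\Omega_X,\Omega_Y)<\varepsilon$.

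For a smooth compact domain $\Omega$ and generic $(v,t)$, separate the critical points on $\partial\Omega$ according to whether $v$ points inwards or outwards. This gives
$$\chi_{\partial\Omega}(v,t)=\chi_\Omega(v,t)+(-1)^{n-1}\big(\chi(\Omega)-\chi_\Omega(-v,-t)\big).$$
The argument of Lemma 1, applied to the domains in directions $\pm v$, shows that their boundaries satisfy (Q).

By the preceding proof and Lemma 3, the boundaries are homotopic along tracks of length at most $\delta=C\varepsilon^{\alpha_{n-1}}$. Membership in a compact domain is given by the mod 2 winding number of its boundary. So $\Omega_Y\subset\Omega_X^{\delta}$, and in the limit $Y^r\subset X^{r+\delta}$.

We may assume $\delta<\tau/4$. If some $y\in Y$ had $\rho_X(y)>\delta$, moving outwards along its normal segment by at most $r$ would give a point of $Y^r$ with $\rho_X>r+\delta$. Hence $Y\subset X^\delta$, and symmetrically $X\subset Y^\delta$.

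The converse is the usual homotopy argument (compare [ACM]). If $d_H<\tau$, the maps $\pi_Y$ and $\pi_X$ give a $d_H$-interleaving in each direction. Indeed, the homotopy $\pi_X((1-\sigma)x+\sigma\pi_Yx)$ and its counterpart on $Y$ move points by at most $2d_H$. ∎

## 5. Nearly Lipschitz inversion

We use Yomdin's quantitative Sard theorem [Y]: *if $P$ is a polynomial on a unit cube, then $P(\{|\nabla P|\le\gamma\})$ is covered by $C$ intervals of length $\gamma$, where $C$ depends only on the degree and the dimension.* The next lemma follows by his Taylor approximation method.

**Lemma 5.** Let $\Phi(x,w)$, defined on $[0,1]^m\times[-3,3]^l$, be a polynomial of degree at most $3$ in $w$ whose coefficients have $C^k$ norm at most $C$. For $0<\varepsilon\le1$, the values of $\Phi$ at points where $\partial_x\Phi=0$ and $|\partial_w\Phi|\le C\varepsilon$ are covered by $C\varepsilon^{-m/k}$ intervals of length $\varepsilon$.

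*Proof.* Cut $[0,1]^m$ into cubes of side about $\varepsilon^{1/k}$ and rescale each to unit size. On each, $\Phi$ is within $C\varepsilon$ in the $C^1$ norm of a polynomial of bounded degree. Apply Yomdin's theorem with $\gamma=C\varepsilon$. ∎

### Proof of Theorem B(b)

Fix $\varepsilon>d_*$, and suppose $p=f(x_0)$ is at distance $\delta$ from $g(M')$. Put $\delta'=\min(\delta,1/(2A))$, and let $r\in(0,\delta')$ be a regular value of $|f-p|$. The Hessian of $|f-p|^2$ is positive definite on $\{|f-p|\le r\}$, so this set is a union of $m\ge1$ disjoint discs. Thus
$$\chi\{|f-p|\ge r\}=\chi(M)-(-1)^dm\ \ne\ \chi(M')=\chi\{|g-p|\ge r\}.\tag{6}$$

For a unit vector $v$, let $K_v$ consist of the vectors $q=f(x)-p$ with $x$ critical for $v\cdot f$ and $|v\cdot q+r|\le\varepsilon$, together with the corresponding vectors for $g$.

*Claim: for some $v$, the convex hull of $K_v$ meets $\mathbb Rv$.*

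Suppose not. The set $\{(v,q):q\in K_v\}$ is compact. Separation and a partition of unity give a tangent vector field $\xi$ on $S^{n-1}$ with $\xi(v)\cdot q>0$ for all $q\in K_v$. After a small perturbation and a small generic rotation, its zeros are nondegenerate, are Morse directions for $f$ and $g$, and satisfy the conclusion of (Q).

On $S^{n-1}\times M$ put $F(v,x)=v\cdot(f(x)-p)$ and $Z=(\mu\xi,\nabla_xF)$. By compactness, for small $\mu>0$,
$$dF(Z)=\mu\,\xi\cdot(f-p)+|\nabla_xF|^2>0\quad\text{on }\{F=-r\}.$$
So $Z$ points out of $\{F\le-r\}$. Its linearization at each zero is block triangular. Also, $\{F\le-r\}$ deformation retracts onto a copy of $\{|f-p|\ge r\}$, by moving $v$ to $-(f-p)/|f-p|$. The Poincaré–Hopf theorem gives
$$\chi\{|f-p|\ge r\}=\sum_{\xi(v)=0}\operatorname{ind}_v(\xi)\ \chi_f(v,\,v\cdot p-r).$$
The same formula holds for $g$. At a zero of $\xi$ the set $K_v$ is empty, so (Q) makes the two sums equal. This contradicts (6) and proves the claim.

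By Carathéodory's theorem in $v^\perp$, there are $q_1,\dots,q_n\in K_v$ and convex weights with $\sum\lambda_iq_i=\rho v$. Here $|\rho+r|\le\varepsilon$. Write $\tilde f=f\sqcup g$ and $\lambda_n=1-\sum_{i<n}\lambda_i$, and consider
$$\Phi(x_1,\dots,x_n;\,v,\lambda,\rho)=\sum_i\lambda_i\,v\cdot(\tilde f(x_i)-p)-\tfrac\rho2(|v|^2-1).$$
At the configuration just found, $\Phi=\rho$. Its derivatives in $x_i$, $v$ and $\rho$ vanish, and those in $\lambda$ are at most $2\varepsilon$ in size.

Apply Lemma 5 with $m=nd$ on boundedly many products of patches. Almost all of $(0,\delta')$ is covered by $C\varepsilon^{-nd/k}$ intervals of length $3\varepsilon$. Since $\delta\le C\delta'$, the result follows. ∎

### Proof of Theorem B(c)

Fix $\varepsilon>d_\Sigma$, and choose $x_0$ as before. Put $\delta'=\min(\delta/(2\sqrt n),c)$ with $c$ small. For $s\in\{0,\pm1\}^n$ put $F_s=\max_{s_i\ne0}s_i(f_i-p_i)$, with $F_0=-\infty$. Define $G_s$ from $g$ in the same way. Sending unused coordinates of $p$ to infinity shows that $d_B(F_s,G_s)<\varepsilon$ for $s\ne0$. In particular $\chi(M)=\chi(M')$.

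By Sard's and Fubini's theorems, we can choose $p$ within $\delta'/10$ of $f(x_0)$ so that, for almost every $r$, both maps are transverse to all intersections of the hyperplanes $y_i=p_i\pm r$. Euler characteristic is then additive on the resulting stratifications.

The cube $Q_r=p+[-r,r]^n$ has indicator function $\prod_i(1_{y_i-p_i\le r}+1_{p_i-y_i\le r}-1)$. Hence
$$\chi(f^{-1}Q_r)=\sum_s(-1)^{\#\{i:s_i=0\}}\chi\{F_s\le r\}.\tag{7}$$

Call $x$ critical for $F_s$ if some convex combination of the differentials of the functions attaining the maximum vanishes at $x$. Away from such points, some vector field increases all the functions attaining the maximum. So all bar endpoints are critical values. These are in turn critical values of the functions
$$(x,\lambda)\mapsto\sum_{i\in J}\lambda_is_i(f_i(x)-p_i),\qquad\sum_{i\in J}\lambda_i=1,$$
for subsets $J$ of the indices. Lemma 5, the argument of Lemma 1, and (7) now give
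$$\chi(f^{-1}Q_r)=\chi(g^{-1}Q_r)=0$$
for all $r\in(0,\delta')$ outside a set of measure $C\varepsilon^{1-d/k}$.

On the other hand, consider a sheet of $f$ over $\overline B(p,R)$, where $R=\sqrt n\,\delta'$. Let $a$ be the minimum of the maximum norm $\|f(x)-p\|_\infty$ on it, and use the patch centred at a minimizer. At a point lying on a face of $Q_r$, the radial derivative of that face's defining function is at least $r-a-CR^2$. So the part of the sheet in $Q_r$ is empty for $r<a$ and star-shaped for $r>a+CR^2$.

There are at most $C$ sheets, and $x_0\in f^{-1}Q_r$ for $r\ge\delta'/10$. For $c$ small, it follows that $\chi(f^{-1}Q_r)\ge1$ on at least half of $(0,\delta')$. Hence $\delta'\le C\varepsilon^{1-d/k}$. ∎

## 6. The sharp exponent for curves

### Proof of Theorem C(a)

By Theorem B(a) we may assume that $h$ from Lemma 3 exists and that $\delta=\max|f-g\circ h|$ is small and positive. We find a long bar of one curve that the other curve cannot imitate in all nearby directions.

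*Step 1: find the bar.* At a maximizing point the chord is normal to both curves. Choose coordinates in which the two branches are graphs of $\phi$ and $\psi$, with $\phi(0)=0$, $\psi(0)=\delta$ and $\phi'(0)=\psi'(0)=0$. Put $a=\delta/100$. As long as the slopes stay small, $|\psi-\phi|\le\delta+a$.

We use the interpolation inequality
$$\|u'\|_\infty\le C\big(w^{-1}\|u\|_\infty+w^{k-1}\|u^{(k)}\|_\infty\big),\tag{8}$$
valid on intervals of length at least $w$. Applied at scale $\delta^{1/k}$, it lets us fix $w=c\delta^{1/k}$ so that $|\psi-\phi-\delta|\le a/10$ on $[-w,w]$.

Let $L\ge w$ be the least number such that one of $\phi,\psi$ has uniform distance $\Delta\ge a$ from the affine functions on $[-L,L]$. Until this happens, (8) keeps the slopes small, so the branches continue as graphs. Thus $L$ exists. Also $\Delta\le\max(a,Cw^2)$.

Let $m$ be the best affine approximation to that function. Its slope is small by (8). By Chebyshev's alternation theorem, the error takes the values $\pm\Delta$ alternately at three points $x_1<x_2<x_3$. Put $I=[x_1,x_3]$ and $H_0(x,y)=\pm(y-m(x))+\text{const}$, with the sign that makes the middle point the low one.

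We claim that the constant and one of the two branches can be chosen so that, over $I$:

- on the chosen branch, $H_0$ has minimum $0$ and is at least $\Delta$ at both ends;
- on the other branch, $|H_0|\ge\delta/2$.

If $L=w$, the branches differ by $\delta\pm a/10$, and we choose the one on which $H_0$ is lower. If $L>w$, then $\Delta=a$, and $\psi-\phi$ is within $2a$ of an affine function. It equals $\delta$ at $0$ and is at most $\delta+a$ at $\pm L$, so it is at least $\delta-9a$ throughout. In this case we choose the branch that $m$ approximates. This proves the claim.

Relabel the curves so that the chosen branch belongs to $f$. Let $I'\subset I$ be the convex hull of the abscissae where $H_0\le b:=a/20$ on this branch. By (8), the slope of $H_0$ along the branch is at most $C\Delta/w$. So $I'$ is at distance at least $cw$ from the ends of $I$.

For $|s|\le b/8$ put $H_s=H_0-sx$. Then $|H_s-H_0|\le b/4$ on both curves. Let $t(s)$ be the minimum of $H_s$ on the chosen branch over $I$. It is attained over $I'$, and it is the birth of a degree-zero bar that survives until $a-b/4$.

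*Step 2: count the possible partners.* We may assume $2\varepsilon\le b/4$, since otherwise $\delta\le C\varepsilon$. Call a component of $\{H_0\circ g\le2b\}$ a *well* if its minimum lies in $[-b,b]$.

The barcodes of $H_s\circ f$ and $H_s\circ g$ are within $2\varepsilon$. So some component of $\{H_s\circ g\le19b\}$ has its minimum within $2\varepsilon$ of $t(s)$. The minimizer lies in a well $V$ contained in that component. Thus for every $s$ some well satisfies
$$\big|t(s)-\min_VH_s\circ g\big|\le2\varepsilon.\tag{9}$$

No well has a point over $I$. Such a point would lie within $C(\delta+\Delta)$ of the branch of $g$, but not on it. By (1), its tangent would make a definite angle with that branch. Following the curve downhill, we would reach $H_0<-b$ without leaving the well.

Each well $V$ therefore lies on one side of $I'$, at horizontal distance $D_V\ge cw$. The difference in (9) is monotone in $s$, with slope at least $D_V$ in size. So (9) holds on a set of $s$ of measure at most $4\varepsilon/D_V$.

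For $D\ge cw$, the wells with $D_V\le D$ meet one of two balls of radius $CD$. The preimages of these balls are covered by $CD/w$ arcs on each of which $H_0\circ g$ is within $b/4$ of a polynomial of degree less than $k$. A well inside such an arc forces a local minimum of the polynomial, so the arc meets at most $k+2$ wells. Summing over dyadic $D$ gives $\sum_V1/D_V\le Cw^{-1}\log(1/w)$.

It follows that $b\le C\varepsilon w^{-1}\log(1/w)$. Since $\delta\ge\varepsilon$, this gives $\delta^{1+1/k}\le C\varepsilon\log(1/\varepsilon)$. ∎

### Proof of Theorem C(b)

The construction hides a difference between two curves behind many bars that they share.

A *kink* of a function on a circle consists of three consecutive monotone pieces: up from below $\beta$ to $\omega$, down to $\beta$, and up to above $\omega$. By the elder rule, replacing a kink by one monotone piece removes exactly the bar $[\beta,\omega)$. For the negative of the function it removes $[-\omega,-\beta)$.

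On $[-10,10]$ let $H_0(x)=x^3-12x$. Let $H_1$ differ from $H_0$ by a fixed small bump near $x=2$, supported on an interval where $|H_i'|\le\frac12$ and $H_i''>0$ for both $i$. For $|s|\le1$, the function $H_i-sx$ is a kink there. View its bar as a point $B_i(s)\in\mathbb R^2$. Each $B_i$ is Lipschitz, and $B_0(1)=B_1(1)$.

Let $K$ be large, and put $s_j=j/K$ and $x_j=12+s_j$ for $|j|\le K$. Extend $H_0$ and $H_1$ by the same smooth function, supported in $(-20,20)$. In each interval $[x_j,x_j+1/(2K)]$ place two kinks, each running from $-100$ to $100$, with bars $B_i(s_j)+s_jx_j(1,1)$ for $i=0,1$. This can be done with $\|H_i\|_{C^k}\le CK^k$.

Put $\delta=K^{-k}$ and close up the graphs of $\delta H_0$ and $\delta H_1$ by a fixed arc. After a fixed scaling, the two curves lie in $\mathcal G_k(A)$ with $A$ independent of $K$. Their Hausdorff distance is comparable to $\delta$.

On the graphs, a non-horizontal height function has the form $\pm\delta(H_i-sx)/\sqrt{1+\delta^2s^2}$. If $|s|>1$, or if the direction is horizontal, both height functions are strictly monotone across the bump. Their barcodes then agree.

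For $|s|\le1$, replace $x$ by a continuous function that equals $x_j$ on the $j$th interval above, equals $x$ outside $[10,14]$, and is within $1/K$ of $x$. This changes the barcodes of $H_i-sx$ by at most $1/K$. The shared kinks now have bars
$$C_{i,j}=B_i(s_j)+(s_j-s)x_j(1,1).$$
Removing all the kinks leaves identical barcodes.

Choose $j$ with $|s-s_j|\le1/K$. Consecutive terms of the list
$$B_0(s),\ C_{0,j},\dots,C_{0,K},\ C_{1,K},\dots,C_{1,j},\ B_1(s)$$
differ by $O(1/K)$. The first barcode contains all terms but the last, and the second contains all but the first. Match each term to the next, and every other bar to itself. The opposite direction is treated in the same way. Hence $d_{\rm PHT}\le C\delta/K=C\delta^{1+1/k}$.

For $d\ge2$, translate the curves into $\{x\ge1\}$ and revolve them, by $(x,y,\omega)\mapsto(x\omega,y)$ with $\omega\in S^{d-1}$. For a direction $(u,u')\in\mathbb R^d\times\mathbb R$, let $A_\pm(t)$ be the sublevel sets of $\pm|u|x+u'y$ on the curve. If $u\ne0$, collapse the complement of a small cap about $u/|u|$ to the antipode. This interleaves the sublevel filtration, arbitrarily closely, with
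$$(A_-(t)\times\{-u/|u|\})\cup(A_+(t)\times S^{d-1}).$$
The homology of this filtration is $H_q(A_-)\oplus H_{q-d+1}(A_+)$. The case $u=0$ follows by continuity. So revolution does not increase $d_{\rm PHT}$, and it preserves $d_H$. The same is true of the inclusion $\mathbb R^{d+1}\subset\mathbb R^n$. A fixed scaling completes the proof. ∎

## 7. Meshes

### Proof of the estimate in Theorem D

Fix $\varepsilon>d_*$ and a point $p$. Let $\mathcal A$ consist of the even-dimensional simplices of $X$ and the odd-dimensional simplices of $Y$. Let $\mathcal B$ consist of the rest. Since $\chi(X)=\chi(Y)$, both families have $N/2$ members.

Put $h_\Delta(v)=\max_{x\in\Delta}v\cdot(x-p)$. Let $a_m(v)$ and $b_m(v)$ be the $m$th smallest values of $h_\Delta(v)$ over $\mathcal A$ and over $\mathcal B$. We claim that
$$|a_m(v)-b_m(v)|\le2\varepsilon\qquad(|v|\le1).\tag{10}$$

By homogeneity take $|v|=1$. The height filtration is equivalent to the filtration in which $\Delta$ enters at time $h_\Delta(v)$. Hence $\sum_m|a_m-b_m|=\int|\chi_X-\chi_Y|\,dt$. By continuity in $v$, this settles the case $d_{\rm ECT}<\varepsilon$.

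If $d_{\rm PHT}<\varepsilon$, regard the simplices as the endpoints of the bars, including bars of length zero. Pair corresponding endpoints of matched bars, and pair the two ends of each unmatched bar. This is a bijection $\mathcal A\to\mathcal B$ that moves values by at most $2\varepsilon$, which gives (10).

The sets $G_\Delta(r)=\{|v|\le1:h_\Delta(v)\le-r\}$ are compact and convex. By the minimax theorem, $G_\Delta(r)$ is nonempty exactly when $\operatorname{dist}(p,\Delta)\ge r$.

Inside the unit ball put $U_m(r)=\{a_m\le-r\}$ and $V_m(r)=\{b_m\le-r\}$. Thus $U_m(r)$ is the union of the $m$-fold intersections of the sets $G_\Delta(r)$ with $\Delta\in\mathcal A$. Since $\sum_m1_{U_m}=\sum_{\mathcal A}1_{G_\Delta}$, we get
$$\sum_m\chi(U_m(r))=\#\{\Delta\in\mathcal A:\operatorname{dist}(p,\Delta)\ge r\}.\tag{11}$$
The same holds for $V_m$ and $\mathcal B$.

By Helly's theorem, the nerves of the two families change at no more than $N^{n+1}$ values of $r$. Suppose none of these lies in $[r-2\varepsilon,r+2\varepsilon]$. By the nerve theorem, the inclusions among the sets $U_m(\cdot)$ over this interval are homology isomorphisms. By (10),
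$$U_m(r+2\varepsilon)\subset V_m(r)\subset U_m(r-2\varepsilon).$$
So each Betti number of $V_m(r)$ is at least that of $U_m(r)$. By symmetry they are equal.

By (11), the number of simplices of $X\sqcup Y$ at distance less than $r$ from $p$ is therefore even, for all $r>0$ outside a set of measure $4\varepsilon N^{n+1}$.

Let $\delta=d_H(X,Y)$, and by symmetry take $x\in X$ at distance $\delta$ from $Y$. Let $\Delta$ be a maximal simplex containing $x$, with barycentre $\bar x$. Put $p=x+\frac\delta4(\bar x-x)$, so that $\operatorname{dist}(p,Y)\ge\delta/2$.

Every other simplex of $X$ omits a vertex of $\Delta$. The barycentric coordinate of that vertex at $p$ is at least $\delta/(4(n+1))$. So for $0<r<\delta/(4(n+1)\Lambda)$, exactly one simplex is at distance less than $r$ from $p$. This interval must have length at most $4\varepsilon N^{n+1}$. ∎

### The example in Theorem D

Let $S$ be the boundary of the cube $[-1,1]^3$. Let $\Delta\subset\mathbb R^2$ be the triangle with vertices $(0,0),(1,0),(1,1)$. For small $t>0$ consider the thin tube
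$$T_t=\{(z,y):z\in t\,\partial\Delta,\ |y|\le1-z_1\}.$$
It meets $S$ only at $\pm e_3$. Put $X_t=S\cup\partial T_t$ and $Y_t=S\cup T_t$, where $\partial T_t$ consists of the two end circles. Then $d_H(X_t,Y_t)\to1$.

These sets are images of two fixed complexes. As $t\to0$, the embeddings converge uniformly to maps that collapse the cross-sections of the tube to points.

In each direction $v$, both limit maps have the barcodes of $S$ in degrees $0$ and $2$. In degree $1$, both have exactly two bars, which are infinite and born at $\pm v\cdot e_3$. For $X$ they are the two end circles. For $Y$ the earlier is the meridian of the tube, and the later is the loop that runs along the tube and returns through $S$.

By stability, $d_{\rm PHT}(X_t,Y_t)\to0$. The number of bars is bounded, so $d_{\rm ECT}(X_t,Y_t)\to0$ as well. Thus bounded combinatorial complexity alone gives no modulus of continuity for the inverse. ∎
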